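\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\mloc}{M^{\mathrm{loc}}}
\newcommand{\lst}{\hat{\mathcal{L}}}

\title{Minimax Rates for List-Decodable Gaussian Mean Estimation\\
Beyond the Breakdown Point under Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
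We study the estimation of a Gaussian mean in a star-shaped set $K\subseteq\R^n$ when only a fraction $\alpha$ of the $N$ observations escapes an adaptive adversary and the estimator may return $L$ candidates. For $\alpha\le 3/4$ and $1<(L+1)\alpha=O(1)$, the effective sample size is the Johnson bound
\[
N_L=\Big\lceil \alpha N\Big(\alpha-\frac{1-\alpha}{L}\Big)\Big\rceil,
\qquad\text{and the minimax squared error is}\quad
\Big(\delta_L^2\vee\sigma^2\log\frac{eN}{N_L}\Big)\wedge d_L^2 .
\]
Here $\delta_L$ is the critical local entropy radius of $K$ for $N_L$ clean observations, and $d_L$ is the largest separation of $L+1$ points of $K$. The rate is sharp up to constants for $\R^n$, sparse vectors, and $\ell_1$ and $\ell_2$ balls. For general $K$ it is sharp up to a logarithmic factor in the first term. Thus the $\alpha N$ inliers are worth only about $\alpha^2N$ clean observations. We also determine the sample complexity of list-decodable Gaussian mean estimation. The optimal error $O(\sigma\sqrt{\log(1/\alpha)})$ requires, and is attained with, order $n/(\alpha^2\log(1/\alpha))$ observations. This holds for all list sizes from $2/\alpha$ to a fixed power of $n$, even if the adversary can only add points.
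\end{abstract}

\tableofcontents

\section{Introduction}

When half of the data or more is corrupted, no single estimate of an unrestricted mean can be accurate. One can still return a short list that contains an accurate estimate \cite{BBV08,CSV17}. For Gaussian inliers forming a fraction $\alpha$ of the data, the best error of a list of size $O(1/\alpha)$, given unlimited data, is of order $\sigma\sqrt{\log(1/\alpha)}$ \cite{DKS18}. This does not say how the error depends on the sample size or on constraints on the mean. Below the breakdown point, Peng and Neykov \cite{PengN26} answered both questions. With $k<N/2$ corruptions, the rate is that of $N-2k$ clean observations, together with a contamination term. Their effective sample size vanishes at $k=N/2$. The purpose of this paper is to find what replaces it beyond that point.

\subsection{Problem Setup}

\begin{definition}[Gaussian Location Model under Adversarial Corruption]
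Let $\tilde X_1,\ldots,\tilde X_N$ be i.i.d.\ from $P_\mu:=\Nor(\mu,\sigma^2I_n)$, where $\mu\in K\subseteq\R^n$. An adversary $\mathcal C$ knows $\mu$, the clean data and the estimator, and may randomize. It replaces at most $k<N$ observations, producing $X_1,\ldots,X_N$. We write $m:=N-k$ and $\alpha:=m/N$.

An \emph{additive} adversary receives $m$ i.i.d.\ observations from $P_\mu$, inspects them, and adds $N-m$ points. The result is presented in random order.
\end{definition}

The first model is that of \cite{PengN26} without the restriction $k<N/2$. The second is the usual model in list decoding \cite{DKS18,CCKL25}. It is a special case of the first, in which the retained positions are chosen at random.

A list estimator $\lst$ maps the data to at most $L$ points of $\R^n$. It may depend on $K,N,k,\sigma$ and $L$. Its error is $\dist(\mu,\lst):=\min_{\nu\in\lst}\|\nu-\mu\|$. We consider the minimax risk and the minimax quantile
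\begin{align*}
\mathfrak M_L&:=\inf_{\lst}\sup_{\mu\in K}\sup_{\mathcal C}\E\,\dist^2(\mu,\lst),\\
\mathfrak Q_L&:=\inf\Big\{u\ge0:\ \inf_{\lst}\sup_{\mu\in K}\sup_{\mathcal C}\PP\big(\dist^2(\mu,\lst)>u\big)\le\frac1{4(L+1)}\Big\}.
\end{align*}
The confidence level in $\mathfrak Q_L$ prevents an estimator from succeeding by finding $L+1$ candidates and discarding one at random.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, $B(x,r)$ for the closed ball, $\KL$ for the Kullback--Leibler divergence and $W_2$ for the quadratic Wasserstein distance. The symbols $\lesssim,\gtrsim,\asymp$ hide absolute constants, unless a subscript shows a further dependence. Points are \emph{$\rho$-separated} if their pairwise distances are at least $\rho$.

\begin{definition}[Star-Shaped Set]
A set $K$ is star-shaped if it has a point $x^*$ such that the segment from $x^*$ to any point of $K$ lies in $K$.
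\end{definition}

\begin{definition}[Local Metric Entropy]
Fix a sufficiently large absolute constant $c\ge2$. Let $\mloc(r)$ be the largest size of an $(r/c)$-separated subset of $K\cap B(\nu,r)$, over all $\nu\in K$. The local entropy of $K$ is $\log\mloc(r)$.
\end{definition}

If $(L+1)\alpha\le1$, the data can hold full inlier sets for any $L+1$ means, so the risk is infinite for unbounded $K$. We therefore assume $(L+1)\alpha>1$ and define
\begin{align*}
N_L&:=\Big\lceil\alpha N\Big(\alpha-\frac{1-\alpha}L\Big)\Big\rceil,&
\delta_L&:=\sup\Big\{r>0:\frac{N_Lr^2}{\sigma^2}\le\log\mloc(r)\Big\},\\
b_L^2&:=\sigma^2\log\frac{eN}{N_L},&
d_L&:=\sup_{x_0,\ldots,x_L\in K}\ \min_{i\ne j}\|x_i-x_j\|,
\end{align*}
with $\sup\varnothing=0$. Note that $1\le N_L\le m$, and that $d_L=\infty$ if $K$ is unbounded.

\subsection{Related Work}

Local entropy gives the minimax rate for a Gaussian mean under convex constraints \cite{Ney23}. This was extended to star-shaped sets and corruption bounded away from $1/2$ in \cite{PN24}, and to all $k<N/2$ in \cite{PengN26}, which is our starting point. Efficient estimation near the breakdown point is studied in \cite{CSS24}, and anisotropic noise in \cite{Ham26}. These works concern a single estimate.

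List-decodable mean estimation was introduced in \cite{CSV17}. Under a covariance bound, error $O(\sigma/\sqrt\alpha)$ is attainable efficiently from $O(n/\alpha)$ observations \cite{DKKLT21}. For Gaussian inliers, \cite{DKS18} showed that the optimal error with lists of size polynomial in $1/\alpha$ is $\Theta(\sigma\sqrt{\log(1/\alpha)})$, attained with a sample size polynomial in $n/\alpha$. Sparse means are treated in \cite{DKKPP22}, and the trade-off between list size and error for large samples in \cite{CCKL25}. The only information-theoretic sample size lower bound that we know of in this literature is the one for estimation from the $\alpha N$ inliers alone.

The standard identifiability argument notes that, among many subsets of size $\alpha N$, two must overlap in about $\alpha^2N$ points \cite{SCV18,DKS18}; see also the discussion in \cite{CCKL25}. Our upper bound is a quantitative form of this argument. Our main finding is that the resulting loss is unavoidable. The proof depends on the adversary seeing the inliers, an ability already known to increase the sample complexity of robust mean testing \cite{CHLLN23}.

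\subsection{Contributions and Organization}

We obtain the minimax rate for lists of optimal order over every star-shaped set, uniformly down to the threshold $\alpha=1/(L+1)$. For general sets our bounds differ by a logarithmic factor, which we remove in the standard examples. We also determine the sample complexity at the optimal error up to constants.

The main work is in the lower bounds. Posterior symmetrization, as in \cite{PengN26}, makes the candidate means agree on one block of observations. We need each candidate to share many different blocks with many different rivals. For this we construct, on any large local packing, a prior under which several \emph{independent} means can explain the same Gaussian observation.

Section~\ref{sec:main} states the results and outlines the arguments, and Section~\ref{sec:disc} lists what remains open. Appendix~\ref{app:prelim} collects tools. Appendix~\ref{app:lower} proves the lower bound, Appendix~\ref{app:ex} treats the examples, Appendix~\ref{app:upper} proves the upper bound, and Appendix~\ref{app:sc} proves the sample complexity theorem.

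\section{Main Results}\label{sec:main}

\begin{theorem}[Minimax Rate]\label{thm:main}
Let $K$ be star-shaped, $\alpha\le3/4$ and $1<(L+1)\alpha\le A$. Put $\Lambda_L:=L\wedge\log(e+\delta_L/b_L)$. Then
\begin{equation}\label{eq:main}
\Big(\frac{\delta_L^2}{\Lambda_L}\vee b_L^2\Big)\wedge d_L^2
\ \lesssim_A\ \mathfrak Q_L\ \lesssim_A\ \big(\delta_L^2\vee b_L^2\big)\wedge d_L^2 .
\end{equation}
The same bounds hold for $\mathfrak M_L$ if $L=1$ or $L\ge2/\alpha$.
\end{theorem}

For $L=1$ we have $N_1\asymp N-2k$, $\Lambda_1=1$ and $d_1=\operatorname{diam}K$. This recovers the rate of \cite{PengN26} for $k/N\in[1/4,1/2)$. For $L\ge2/\alpha$ we have
\begin{equation}\label{eq:NL}
\lceil\alpha^2N/2\rceil\le N_L\le\lceil\alpha^2N\rceil .
\end{equation}
The two sides of \eqref{eq:main} agree up to constants, for every $K$, whenever $\delta_L\lesssim b_L$ or $L$ is bounded.

The next theorem concerns the optimal error. It allows much longer lists, and its lower bound holds against the weaker adversary.

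\begin{theorem}[Sample Complexity]\label{thm:sc}
There is an absolute constant $C$ with the following property. Let $K$ be star-shaped, $\alpha\le1/8$, $L\ge2/\alpha$, and $\rho=D\sigma\sqrt{\log(1/\alpha)}$ with $D\ge C$.
\begin{itemize}
\item[(i)] If $N\ge\dfrac{C\log\mloc(\rho/C)}{D^2\alpha^2\log(1/\alpha)}$, then some list estimator has error at most $\rho$ with probability at least $2/3$, for every $\mu\in K$ and every adversary.
\item[(ii)] Suppose that $H:=\log\mloc(4c\rho)\ge CD^2L^5$. If $N\le\dfrac{H}{CD^4\alpha^2\log(1/\alpha)}$, then no list estimator has this guarantee, even against additive adversaries only.
\end{itemize}
\end{theorem}

The factor $\Lambda_L$ can be removed when the entropy of $K$ comes from sparse vectors or cubes.

\begin{proposition}\label{prop:cube}
In the setting of Theorem~\ref{thm:main}, suppose that $K$ contains $\{x\in[0,a]^n:\|x\|_0\le t\}$, where $t\in\{1,\ldots,n\}$ and $a^2\le\sigma^2\log(en/t)/N_L$. Then the lower bounds hold with $\delta_L^2\wedge ta^2$ in place of $\delta_L^2/\Lambda_L$.
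\end{proposition}

\subsection{Examples}

The displayed rates hold under the assumptions of Theorem~\ref{thm:main}. They also hold for $\mathfrak M_L$ if $L=1$ or $L\ge2/\alpha$.

\paragraph{Unconstrained Case} For $K=\R^n$ we have $\log\mloc(r)\asymp n$, and
\[
\mathfrak Q_L\asymp_A\frac{\sigma^2n}{N_L}\vee\sigma^2\log\frac{eN}{N_L}.
\]
For fixed $D\ge C$ and $2/\alpha\le L\le c_Dn^{1/5}$, with $c_D>0$ small enough, Theorem~\ref{thm:sc} shows that the sample complexity of error $D\sigma\sqrt{\log(1/\alpha)}$ is
\[
N\asymp_D\frac{n}{\alpha^2\log(1/\alpha)} .
\]

\paragraph{Sparse Vector Set} For $K=\{x:\|x\|_0\le t\}$ with $1\le t\le n/8$, we have $\log\mloc(r)\asymp t\log(en/t)$ by \cite[Lemma 5.14]{PN24}. Both statements above hold with $t\log(en/t)$ in place of $n$.

\paragraph{Euclidean and $\ell_1$ Balls} For these sets $\mathfrak Q_L\asymp_A(\delta_L^2\vee b_L^2)\wedge d_L^2$. If the radius is $R$ and $L<2n$, then $d_L\asymp R$. For the Euclidean ball, $\delta_L^2\asymp R^2\wedge(\sigma^2n/N_L)$.

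\subsection{Lower Bound}

A simple construction explains the factor $\alpha^2$. Let $K=\R^n$ and draw $\mu_1,\ldots,\mu_\ell$ independently from $\Nor(0,\sigma^2I_n/s)$. For each pair $i<j$, create a block of $s$ points with average $\mu_i+\mu_j$ and independent Gaussian residuals. Given $\mu_i$, the rival $\mu_j$ has exactly the law of the sampling error of this block. Hence the $\ell-1$ blocks involving $i$ form an i.i.d.\ sample from $P_{\mu_i}$. Here $N=\binom\ell2s$ and $\alpha=2/\ell$, so $s\asymp\alpha^2N$. We obtain $2/\alpha$ equally valid means whose squared distances are about $\sigma^2n/(\alpha^2N)$.

The following definition records the features that we need.

\begin{definition}[Ambiguity]\label{def:amb}
An $(\ell,\rho)$-ambiguity consists of random means $\mu_1,\ldots,\mu_\ell$ taking finitely many values in $K$, samples $\tilde X^{(1)},\ldots,\tilde X^{(\ell)}$, and a random multiset $X$ of $N$ points, such that:
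\begin{itemize}
\item[(a)] given $\mu_i$, the sample $\tilde X^{(i)}$ consists of $N$ i.i.d.\ points from $P_{\mu_i}$;
\item[(b)] with probability at least $1/2$, the means are $\rho$-separated and $X$ contains $m$ points of each sample.
\end{itemize}
An additive ambiguity is defined in the same way, with samples of size $m$.
\end{definition}

\begin{lemma}\label{lem:amb}
If an $(\ell,\rho)$-ambiguity exists and $L<\ell$, then for every list estimator there are $\mu\in K$ and an adversary such that
\[
\PP\big(\dist(\mu,\lst)\ge\rho/2\big)\ge\tfrac12(1-L/\ell).
\]
If the ambiguity is additive, so is the adversary.
\end{lemma}

Under a constraint the prior cannot in general be Gaussian, and $\mu_i+\mu_j$ no longer has the right law. We first choose a prior on a local packing for which the Gaussian channel contracts relative entropy.

\begin{lemma}[Regular Prior]\label{lem:prior}
Let $\Theta$ be a set of $M\ge2$ points in a ball of radius $R$. Let $\tau^2\ge16R^2/\log M$ and $\Gamma:=\Nor(0,\tau^2I_n)$. There is a prior $\pi$ on $\Theta$ with $0<\pi(x)\le M^{-1/2}$ for all $x$, such that every prior $\varpi$ on $\Theta$ satisfies
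\begin{align}
\KL(\varpi*\Gamma\,\|\,\pi*\Gamma)&\le\tfrac14\KL(\varpi\|\pi),\label{eq:sdpi}\\
W_2^2(\varpi*\Gamma,\pi*\Gamma)&\le2\tau^2\KL(\varpi\|\pi).\label{eq:t2}
\end{align}
\end{lemma}

Under this prior, repeated posterior resampling forgets its starting point quickly. Its accumulated noise is exactly Gaussian when viewed from either endpoint. This gives a substitute for the sum $\mu_i+\mu_j$.

\begin{lemma}[One Observation for Independent Means]\label{lem:common}
Let $\mu^1,\ldots,\mu^J$ be i.i.d.\ from the prior of Lemma~\ref{lem:prior}, and let $T\ge1$ be an integer. They can be coupled with a random vector $W$ such that, for every $j$,
\[
\E\,\KL\big(\Law(W\mid\mu^j)\,\big\|\,\Nor(\mu^j,2JT\tau^2I_n)\big)\le J\,4^{1-T}\log M .
\]
\end{lemma}

We place such observations on the lines of a combinatorial design. The adversary removes the remaining error in their law by exchanging a small fraction of the points.

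\begin{theorem}[Minimax Lower Bound]\label{thm:lower}
In the setting of Theorem~\ref{thm:main}, there is an $(L+1,\rho)$-ambiguity with $\rho^2\gtrsim_A\big((\delta_L^2/\Lambda_L)\vee b_L^2\big)\wedge d_L^2$.
\end{theorem}

\subsection{Upper Bound}

Let $\hat\mu$ be an estimator for $N_L$ clean observations; we use least squares over a net of $K$. For a set $S\subseteq\{1,\ldots,N\}$ of size $m$, define its \emph{spread} as the diameter of
\[
\{\hat\mu(X_I):I\subseteq S,\ |I|=N_L\}.
\]
Go through all sets of size $m$ in order of increasing spread, breaking ties in a fixed way. Keep a set if it meets each set already kept in fewer than $N_L$ indices. From each kept set $S$, output $\hat\mu(X_I)$, where $I$ consists of the first $N_L$ indices of $S$.

\begin{theorem}[Minimax Upper Bound]\label{thm:upper}
Let $K$ be star-shaped and $(L+1)\alpha>1$. This estimator returns at most $L$ points. There is an absolute constant $C$ such that, for all $\mu\in K$ and all adversaries,
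\[
\PP\big(\dist(\mu,\lst)>u\big)\le2\exp\Big(-\frac{N_Lu^2}{C\sigma^2}\Big)
\qquad\text{for }u\ge C(\delta_L\vee b_L).
\]
The same holds for any centered $\sigma$-sub-Gaussian noise.
\end{theorem}

\section{Discussion}\label{sec:disc}

On both sides of the breakdown point, the effective sample size is the overlap that counting forces between two of $L+1$ possible inlier sets. It is of order $N-2k$ for a single estimate and of order $\lceil\alpha^2N\rceil$ for $L\ge2/\alpha$.

Three questions remain. First, we do not know whether $\Lambda_L$ can be removed for every star-shaped set. It matters only when $L$ is large and $\delta_L$ is much larger than $b_L$. Second, the constants in Theorem~\ref{thm:main} depend on $\alpha L$. Theorem~\ref{thm:sc} covers long lists at the optimal error, but the full rate for $L\gg1/\alpha$ is open. Third, our estimator takes exponential time, and the statistical query lower bound of \cite{DKS18} suggests that the optimal error cannot be reached in time polynomial in $n/\alpha$.

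\section*{Declaration of AI Use}
This paper, including its proofs, was written by an AI system.

\appendix

\section{Preliminaries}\label{app:prelim}

\subsection{Useful Properties}

\begin{lemma}\label{lem:star}
Let $K$ be star-shaped.
\begin{itemize}
\item[(i)] The function $\mloc$ is non-increasing and at most $(1+2c)^n$. Hence $\delta_L<\infty$, and $\log\mloc(R)\ge N_L\delta_L^2/\sigma^2$ for $0<R<\delta_L$.
\item[(ii)] If $0<d<d_L$ and $J\ge1$, then $K$ contains $L$ groups of $J$ points such that each group has diameter at most $d/4$ and all $LJ$ points are $d/(4J)$-separated.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Monotonicity follows by contracting a local packing toward $x^*$, as in \cite{PN24}. The upper bound is the volume bound. For the last claim, use monotonicity and let $r$ tend to $\delta_L$ within the set defining $\delta_L$.

(ii) Take $L+1$ points of $K$ that are $d$-separated. At least $L$ of them are at distance at least $d/2$ from $x^*$. Starting at each of these, place $J$ points at spacing $d/(4J)$ on the segment toward $x^*$.
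\end{proof}

We use three standard inequalities. Let $\Gamma=\Nor(0,\tau^2I_n)$. Talagrand's inequality \cite{Tal96} and the joint convexity of relative entropy give, respectively,
\begin{equation}\label{eq:tal}
W_2^2\big(Q,\Nor(x,\tau^2I_n)\big)\le2\tau^2\KL\big(Q\|\Nor(x,\tau^2I_n)\big),
\qquad
\KL(Q*\Gamma\|Q'*\Gamma)\le\frac{W_2^2(Q,Q')}{2\tau^2}.
\end{equation}
If $I$ is Bernoulli with parameter $p\le1/2$, the Kearns--Saul inequality \cite{KS98,BK13} gives, for all $u\in\R$,
\begin{equation}\label{eq:ks}
\log\E e^{u(I-p)}\le\frac{(1-2p)u^2}{4\log((1-p)/p)}\le\frac{u^2}{4\log(1/p)}.
\end{equation}
The middle term is read as $u^2/8$ at $p=1/2$.

\subsection{Correcting an Approximate Sample}

Part (i) below is Marton's inequality \cite{Mar86}. Part (ii) uses rejection sampling, in the spirit of \cite{HJMR10}.

\begin{lemma}\label{lem:couple}
Let $Z=(Z_1,\ldots,Z_h)$ have law $Q$, where $h\le N$, and put $\kappa:=\KL(Q\|P^{\otimes h})/h$. Given a coupling of $Z$ with an i.i.d.\ sample from $P$, let $F$ be the number of points of $Z$ missing from that sample, counted with multiplicity.
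\begin{itemize}
\item[(i)] There is a coupling with a sample of size $h$ such that $\E F\le h\sqrt{\kappa/2}$.
\item[(ii)] If $w:=\lfloor N/h\rfloor\ge2$, there is a coupling with a sample of size $N$ such that $\E F\le h(2\kappa+3)/\log w$.
\end{itemize}
\end{lemma}

\begin{proof}
Generate the $Z_j$ in order. Let $Q_j$ be the law of $Z_j$ given its predecessors, and let $\kappa_j:=\KL(Q_j\|P)$. The chain rule gives $\sum_j\E\kappa_j=h\kappa$. For (i), couple $Q_j$ and $P$ maximally at each step, and apply the inequalities of Pinsker and Jensen.

For (ii), use $w$ fresh points from $P$ at step $j$. Put $f:=dQ_j/dP$, $u:=\sqrt w$ and $\theta:=\int(f\wedge u)\,dP$. Mark each fresh point $x$ independently with probability $(f(x)\wedge u)/u$. Some point is marked with probability at least $1-e^{-\theta u}$, and the first marked point has density $(f\wedge u)/\theta$. Accept it with probability $\theta$. The accepted point has a sub-probability density at most $f$. We can therefore define $Z_j\sim Q_j$ to equal the accepted point whenever there is one. This happens with probability at least $\theta(1-e^{-\theta u})\ge\theta-1/u$. Also,
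\[
1-\theta\le Q_j(f>u)\le\frac{\E_{Q_j}(\log f)_+}{\log u}\le\frac{2(\kappa_j+1)}{\log w}.
\]
Since $\sqrt w\ge\log w$, step $j$ fails with probability at most $(2\kappa_j+3)/\log w$. Sum over $j$, and complete the sample with independent points.
\end{proof}

\section{Proof of Lower Bound}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:amb}]
Let $G$ be the event in Definition~\ref{def:amb}(b). Put $X$ in uniformly random order. On $G$, reorder $\tilde X^{(i)}$ so that $m$ common points, chosen before ordering $X$, have the same positions as in $X$; order the other points at random. Off $G$, order the whole sample at random. Given the original variables, the permutation applied to $\tilde X^{(i)}$ is uniform. Hence (a) still holds. In the additive case no reordering of the samples is needed.

The $i$th adversary receives $(\mu_i,\tilde X^{(i)})$ and draws all other variables from their conditional law. It outputs $X$ on $G$, and any admissible data otherwise. On $G$, each point of $\lst(X)$ is at distance less than $\rho/2$ from at most one of the means. Therefore
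\[
\frac1\ell\sum_{i=1}^\ell\PP\big(G,\ \dist(\mu_i,\lst(X))\ge\rho/2\big)\ge\PP(G)\,\frac{\ell-L}\ell .
\]
Some index $i$ and some value of $\mu_i$ attain at least this average.
\end{proof}

\subsection{Couplings of Means}

\begin{proof}[Proof of Lemma~\ref{lem:prior}]
Write $\Gamma_x:=\Nor(x,\tau^2I_n)$. Let $\pi$ minimize, over priors on $\Theta$, the continuous function
\[
\Phi(\varpi):=\sum_x\varpi(x)\big[\log\varpi(x)+4\,\KL(\Gamma_x\|\varpi*\Gamma)\big].
\]
Put $\nu:=\pi*\Gamma$, $\psi(x):=\KL(\Gamma_x\|\nu)$ and $\Psi(\varpi):=\sum_x\varpi(x)[\log\varpi(x)+4\psi(x)]$. Then
\[
\Phi(\varpi)=\Psi(\varpi)-4\,\KL(\varpi*\Gamma\|\nu).
\]
Thus $\Psi(\varpi)\ge\Phi(\varpi)\ge\Phi(\pi)=\Psi(\pi)$, so $\pi$ also minimizes $\Psi$. It follows that $\pi(x)\propto e^{-4\psi(x)}$ and $\Psi(\varpi)-\Psi(\pi)=\KL(\varpi\|\pi)$. The inequality $\Phi(\varpi)\ge\Phi(\pi)$ is now exactly \eqref{eq:sdpi}. By convexity $0\le\psi\le2R^2/\tau^2$, so
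\[
\pi(x)\le e^{8R^2/\tau^2}/M\le M^{-1/2}.
\]

For \eqref{eq:t2} we use a discrete version of the argument of Otto and Villani \cite{OV00}. Let $\pi(\cdot\mid y)$ be the posterior under the prior $\pi$ and the noise $\Gamma$. Set $\varpi_0:=\varpi$. Given $\varpi_t$, draw $Y\sim\varpi_t*\Gamma$ and $V\sim\pi(\cdot\mid Y)$, and let $\varpi_{t+1}:=\Law(V)$. Put $a_t:=\KL(\varpi_t*\Gamma\|\nu)$. The divergence of $\Law(V,Y)$ from $\pi(dx)\Gamma_x(dy)$ equals $a_t$. The chain rule in the other order gives
\[
a_t=\KL(\varpi_{t+1}\|\pi)+\E\,\KL\big(\Law(Y\mid V)\,\|\,\Gamma_V\big).
\]
The first term and \eqref{eq:sdpi} give $a_{t+1}\le a_t/4$, and hence $\varpi_t\to\pi$. The second term and Talagrand's inequality, applied given $V$, give
\[
W_2^2(\varpi_t*\Gamma,\varpi_{t+1}*\Gamma)\le2\tau^2a_t .
\]
As $\Theta$ is finite, $\varpi_t*\Gamma\to\nu$ in $W_2$. Summing the distances yields
\[
W_2^2(\varpi*\Gamma,\nu)\le8\tau^2a_0\le2\tau^2\KL(\varpi\|\pi).\qedhere
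\]
\end{proof}

The chain in the next proof is the proximal sampler \cite{LST21,CCSW22}. Writing the displacement of a reversible chain as a difference of forward and backward martingales goes back to \cite{LZ88}; see also \cite{NPSS06}.

\begin{proof}[Proof of Lemma~\ref{lem:common}]
\emph{Step 1: exact Gaussian noise.} Draw $V_0\sim\pi$. For $t=1,\ldots,T$, draw $Y_t\sim\Nor(V_{t-1},2\tau^2I_n)$, and draw $V_t$ from the posterior given $Y_t$ under the prior $\pi$ and this noise. Put
\[
\Xi:=\sum_{t=1}^T(Y_t-V_{t-1}),\qquad \bar\Xi:=\sum_{t=1}^T(Y_t-V_t),
\qquad\text{so that}\quad V_0+\Xi=V_T+\bar\Xi .
\]
The vector $\Xi$ has law $\Nor(0,2T\tau^2I_n)$ and is independent of $V_0$. The sequence $(V_0,Y_1,V_1,\ldots,Y_T,V_T)$ has the same law as its reversal. So $\bar\Xi$ has the same Gaussian law and is independent of $V_T$.

Run $J$ such chains from the same $V_0$, independently given $V_0$, and set $W':=V_0+\sum_j\Xi^j$. For each $j$,
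\[
W'-V_T^j=\bar\Xi^j+\sum_{i\ne j}\Xi^i .
\]
The $\Xi^i$ with $i\ne j$ are independent of one another and of the whole $j$th chain. Hence
\begin{equation}\label{eq:exact}
\Law(W'\mid V_T^j)=\Nor(V_T^j,2JT\tau^2I_n).
\end{equation}

\emph{Step 2: the endpoints are nearly independent.} Let $p_t^x:=\Law(V_t\mid V_0=x)$. Data processing and \eqref{eq:sdpi} give $\KL(p_t^x\|\pi)\le4^{-t}\log(1/\pi(x))$. We need the divergence in the other direction. By data processing, \eqref{eq:tal} and \eqref{eq:t2},
\begin{align*}
\KL(\pi\|p_T^x)&\le\KL(\pi*\Gamma*\Gamma\,\|\,p_{T-1}^x*\Gamma*\Gamma)\\
&\le\frac{W_2^2(\pi*\Gamma,p_{T-1}^x*\Gamma)}{2\tau^2}\le\KL(p_{T-1}^x\|\pi).
\end{align*}
The endpoints have joint law $\sum_x\pi(x)(p_T^x)^{\otimes J}$. By convexity,
\begin{equation}\label{eq:rev}
\KL\big(\pi^{\otimes J}\,\|\,\Law(V_T^1,\ldots,V_T^J)\big)\le J\,4^{1-T}\log M .
\end{equation}

\emph{Step 3: independent means.} Given $\mu^1,\ldots,\mu^J$, draw $W$ from the conditional law of $W'$ given $V_T^1=\mu^1,\ldots,V_T^J=\mu^J$. The divergence of $\Law(\mu^1,\ldots,\mu^J,W)$ from $\Law(V_T^1,\ldots,V_T^J,W')$ equals the left side of \eqref{eq:rev}. Pass to the marginal of $(\mu^j,W)$ and use \eqref{eq:exact}.
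\end{proof}

We also need a version of the posterior symmetrization of \cite{PengN26} with several means.

\begin{lemma}\label{lem:core}
Let $\Theta$ be a set of $M$ points in a ball of radius $R$. For any $\ell,h\ge1$, there are $\mu_1,\ldots,\mu_\ell\in\Theta$ and $Z$ such that $\Law(Z\mid\mu_i)=P_{\mu_i}^{\otimes h}$ for all $i$, and $\PP(\mu_i=\mu_j)\le e^{4hR^2/\sigma^2}/M$ for $i\ne j$.
\end{lemma}

\begin{proof}
Let $f_x$ be the density of $P_x^{\otimes h}$ and $\bar f:=M^{-1}\sum_xf_x$. Draw $Z\sim\bar f$, and draw the $\mu_i$ independently from the posterior under the uniform prior. By Jensen's inequality,
\[
\PP(\mu_i=\mu_j)=\frac1{M^2}\sum_x\int\frac{f_x^2}{\bar f}
\le\frac1{M^3}\sum_{x,y}\int\frac{f_x^2}{f_y}
=\frac1{M^3}\sum_{x,y}e^{h\|x-y\|^2/\sigma^2}.\qedhere
\]
\end{proof}

\subsection{The Design}\label{app:design}

We may assume that $A\ge2$ is an integer. Put
\[
\ell:=L+1,\qquad g:=\ell m-N\ge1,\qquad z:=\log\frac{eN}{N_L},\qquad \gamma:=\frac1{192A^2}.
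\]
To fit $\ell$ inlier sets into $N$ points, we must save $g$ points by sharing. Let $J:=\ell$ if $\ell\le16A^2$, and $J:=4A$ otherwise. Define
\[
q:=\lfloor\ell/J\rfloor,\qquad \Delta:=\lceil q/J\rceil,\qquad
h:=m\wedge\lceil3g/\ell\rceil,\qquad s:=\lceil h/\Delta\rceil .
\]
Each of $qJ$ means will share $h$ points, in at most $\Delta$ blocks of size at most $s$. Each block will serve $J$ means.

We have $2\le J\le16A^2$, $\Delta\asymp_A\ell$ and $g/\ell\le h\le\lceil3g/\ell\rceil$. Also $N_L=\lceil\alpha g/L\rceil$ and $\alpha\asymp_A1/\ell$. So $s$ and $N_L$ are both of order $\lceil g/\ell^2\rceil$. Next, $\ell\le AN/m$ and $h,N_L\le m$. Together with $h\le\Delta s\lesssim_A\ell N_L$, this gives $N/N_L\lesssim_A(N/h)^2$. In summary,
\begin{equation}\label{eq:params}
s\asymp_AN_L,\qquad \log\ell\lesssim_Az\lesssim_A\log(eN/h).
\end{equation}

We also claim that
\begin{equation}\label{eq:saving}
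q(J-1)h-4\gamma\ell h\ge g .
\end{equation}
Let $\theta:=q(J-1)/\ell-4\gamma$. If $\ell\le16A^2$, then $\theta\ge1-4/(3\ell)$. Otherwise
\[
\theta\ge(1-J/\ell)(1-1/J)-4\gamma\ge1-1/A .
\]
Since $\alpha\le3/4$ and $\ell\alpha\le A$, both cases give $\theta\ge\frac13\vee(1-\frac1{\ell\alpha})$. Thus $\ell h\theta\ge g$ for either value of $h$, which proves \eqref{eq:saving}.

\begin{lemma}\label{lem:share}
There is $c_A>0$ with the following property. Let $\mu_1,\ldots,\mu_\ell$ take finitely many values in $K$ and be $\rho$-separated with probability at least $3/4$. Suppose that there is a pool of $qh$ random points, and that each $i\le qJ$ is assigned a sequence $Z^{(i)}$ of $h$ different members of the pool, with
\[
\E\,\KL\big(\Law(Z^{(i)}\mid\mu_i)\,\|\,P_{\mu_i}^{\otimes h}\big)\le c_Ahz .
\]
Then an $(\ell,\rho)$-ambiguity exists.
\end{lemma}

\begin{proof}
Let $w:=\lfloor N/h\rfloor$. By \eqref{eq:params} we can choose $c_A$ so that $\kappa:=c_Az\le(\gamma^3/8)(2+\log w)$. If $\log w\ge6/\gamma$, then $(2\kappa+3)/\log w\le\gamma$. Otherwise $\sqrt{\kappa/2}\le\gamma$.

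Apply the corresponding part of Lemma~\ref{lem:couple} given $\mu_i$. Both of its bounds are concave in the divergence, so we may average over $\mu_i$. We obtain clean samples $\tilde X^{(i)}$ of size $N$ that miss $F_i$ points of $Z^{(i)}$, with $\E F_i\le\gamma h$. For $i>qJ$, draw fresh clean samples.

Form $X$ from the pool, from $m-h+F_i$ unmatched points of $\tilde X^{(i)}$ for each $i\le qJ$, and from $m$ points of each remaining sample. It contains $m$ points of every sample, and its size is
\[
\ell m-q(J-1)h+\sum_iF_i .
\]
With probability at least $3/4$ we have $\sum_iF_i\le4\gamma\ell h$. The size is then at most $N$ by \eqref{eq:saving}, and we pad it to $N$. Otherwise define $X$ arbitrarily.
\end{proof}

\begin{lemma}\label{lem:lines}
Let $\mu^1,\ldots,\mu^J$ be i.i.d.\ from a finitely supported prior $\pi$ on $K$, with $\PP(\|\mu^1-\mu^2\|<\rho)\le1/(2\ell^2)$. Suppose that they can be coupled with $W$ so that, for every $j$,
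\[
\E\,\KL\big(\Law(W\mid\mu^j)\,\|\,\Nor(\mu^j,\sigma^2I_n/s)\big)\le c_Asz/2 .
\]
Then an $(\ell,\rho)$-ambiguity exists.
\end{lemma}

\begin{proof}
Draw $\mu_1,\ldots,\mu_\ell$ independently from $\pi$. They are $\rho$-separated with probability at least $3/4$. Label the first $qJ$ of them by $\{0,\ldots,J-1\}\times\mathbb Z_q$. For $x\in\mathbb Z_q$ and $u\in\{0,\ldots,\Delta-1\}$, call
\[
\{(j,x+ju):0\le j<J\}
\]
a line of slope $u$. Each label lies on exactly one line of each slope. Two different lines share at most one label, because $(J-1)(\Delta-1)<q$.

Write $h=\sum_us_u$ with integers $0\le s_u\le s$, of which at most $\lceil h/s\rceil\le2h/s$ are nonzero. For each line, independently, draw $W$ from its conditional law given the $J$ means on that line. Form the $s$ points $W+\xi_v-\bar\xi$, where $\xi_1,\ldots,\xi_s$ are fresh $\Nor(0,\sigma^2I_n)$ vectors with average $\bar\xi$. If $W\sim\Nor(\mu,\sigma^2I_n/s)$, these points are i.i.d.\ from $P_\mu$. Put the first $s_u$ of them into the pool, where $u$ is the slope, and assign them to every mean on the line.

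The pool has $qh$ points, and each labeled mean is assigned $h$ of them. The lines through label $i$ have no other label in common. Their blocks are therefore independent given $\mu_i$, and their divergences add. By data processing, the expected total is at most $(2h/s)(c_Asz/2)=c_Ahz$. Apply Lemma~\ref{lem:share}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We may assume that $d_L>0$. We give three constructions and take the best.

\paragraph{Contamination component} Let $d:=\frac12(d_L\wedge\sqrt{c_A}\,b_L)$. Since $\lceil\ell/J\rceil\le L$, Lemma~\ref{lem:star}(ii) supplies $\ell$ deterministic means that are $d/(4J)$-separated. The first $qJ$ form $q$ groups of diameter at most $d/4$. For each group, draw $h$ points from $P_x$, where $x$ is one of its members, and assign them to the whole group. Each divergence is at most $hd^2/(32\sigma^2)\le c_Ahz$. Lemma~\ref{lem:share} gives an ambiguity with
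\begin{equation}\label{eq:bias}
\rho\gtrsim_Ab_L\wedge d_L .
\end{equation}

\paragraph{Information theoretic component} Put $H:=N_L\delta_L^2/\sigma^2$. If $H\le8\log\ell$, then $\delta_L\lesssim_Ab_L$ by \eqref{eq:params}, and \eqref{eq:bias} proves the theorem. Otherwise let $M:=\lceil e^H\rceil$. Then $H\le\log M\le2H$ and
\[
M^{-1/2}\le e^{-H/2}\le1/(2\ell^2).
\]
By Lemma~\ref{lem:star}(i), for each $0<R<\delta_L$ there is an $(R/c)$-separated set $\Theta_R\subseteq K$ of $M$ points in a ball of radius $R$.

Let $T$ be the least positive integer with $2J4^{1-T}H\le c_Asz/2$. Since $H/(sz)\asymp_A\delta_L^2/b_L^2$, we have $T\lesssim_A\log(e+\delta_L/b_L)$. Set
\[
\tau^2:=\frac{\sigma^2}{2JTs},\qquad
R^2:=\frac{\delta_L^2}4\wedge\frac{\tau^2H}{16}\asymp_A\frac{\delta_L^2}T .
\]
Lemmas~\ref{lem:prior} and~\ref{lem:common}, applied to $\Theta_R$, verify the hypotheses of Lemma~\ref{lem:lines} with $\rho=R/c$. This gives an ambiguity with $\rho^2\gtrsim_A\delta_L^2/\log(e+\delta_L/b_L)$.

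Finally, let $h':=\lceil g/L\rceil$, so that $h'\le m\wedge\ell N_L$. Apply Lemma~\ref{lem:core} to $\Theta_R$ with $R^2=\delta_L^2/(8\ell)$ and sample size $h'$. Any two means coincide with probability at most $e^{-H/2}\le1/(2\ell^2)$. Extend $Z$ to a clean sample for each mean. The first $m$ points of these samples fit into $\ell m-Lh'\le N$ points. This is an ambiguity with $\rho^2\gtrsim\delta_L^2/L$. \qed

\section{Proof of Examples}\label{app:ex}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
We use the notation of Appendix~\ref{app:design}. We construct an $(\ell,\rho)$-ambiguity with $\rho^2\gtrsim_A\delta_L^2\wedge ta^2\wedge d_L^2$. Together with \eqref{eq:bias}, this gives the risk bounds as in Appendix~\ref{app:finish}.

Let $\beta:=16J^2$ and $p:=t/(\beta n)$. By \eqref{eq:params} we can choose $a'\le a$ with $a'\asymp_Aa$ such that $\omega:=a'\sqrt s/\sigma$ satisfies $\omega^2\le\log(1/p)/(32J)$.

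\emph{One coordinate.} Let $G_0:=\Nor(0,1)$, $G_1:=\Nor(\omega,1)$ and $E:=\{dG_1/dG_0\le p^{-1/2}\}$. Under $G_1$ the log-likelihood ratio has law $\Nor(\omega^2/2,\omega^2)$. Hence
\[
G_1(E^c)\le\exp\big(-\log^2(1/p)/(32\omega^2)\big)\le p^J .
\]
So $Q_*:=G_1(\cdot\mid E)$ satisfies $(1-p^J)Q_*\le G_1$ and $Q_*\le2p^{-1/2}G_0$. As $2J\sqrt p\le1$, there are probability measures $Q_0,Q_1$ with
\[
G_1=p^{J-1}Q_1+(1-p^{J-1})Q_*,\qquad
G_0=(1-p)^{J-1}Q_0+\big(1-(1-p)^{J-1}\big)Q_* .
\]
Take $J$ independent Bernoulli$(p)$ bits. Draw from $Q_0$ if all are zero, from $Q_1$ if all are one, and from $Q_*$ otherwise. Given that any specified bit equals $x$, the result has law exactly $G_x$.

\emph{The prior.} Let $\pi_0$ be the law of $a'$ times a vector of $n$ independent Bernoulli$(p)$ bits. Apply the construction in each coordinate and rescale by $\sigma/\sqrt s$. This gives the coupling of Lemma~\ref{lem:lines} for $\pi_0$, with zero divergence.

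Put $\lambda:=t/\beta$, and let $\pi$ be $\pi_0$ conditioned on $\lambda/2\le\|x\|_0\le t$. It is supported in $K$. By the Paley--Zygmund inequality and a union bound, the conditioning event has probability at least
\[
\frac1{4(\beta+1)}-\frac{\lambda^{t+1}}{(t+1)!}\ge\frac1{4(\beta+1)}-\Big(\frac e\beta\Big)^2\ge\frac1{8\beta},
\]
since $\beta\ge64$. Keep the same conditional law of $W$ given the means. By data processing and the chain rule, the expected divergence under $\pi$ is at most $J\log(8\beta)$. If this exceeds $c_Asz/2$, then $\ell\lesssim_A1$ by \eqref{eq:params}, and Theorem~\ref{thm:lower} already suffices.

\emph{Separation.} Let $\rho^2:=a'^2\lambda/4\asymp_Ata^2$. Condition on $\mu^1$, whose support has size $u\ge\lambda/2$. If $\|\mu^1-\mu^2\|<\rho$, the support of $\mu^2$ contains more than half of that support. This has probability at most
\[
8\beta\,2^up^{u/2}\le8\beta(4p)^{\lambda/4}\le8\beta\exp\Big(-\frac{t\log(en/t)}{4\beta}\Big).
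\]
If the right side is at most $1/(2\ell^2)$, apply Lemma~\ref{lem:lines}. Otherwise $t\log(en/t)\lesssim_A\log\ell$. Then $ta^2\lesssim_Ab_L^2$, and \eqref{eq:bias} suffices.
\end{proof}

In each example it remains to find admissible $t$ and $a$ with $ta^2\gtrsim\delta_L^2$. For $\R^n$, take $t=n$ and $a^2=\sigma^2/N_L$. For $t$-sparse vectors, take $a^2=\sigma^2\log(en/t)/N_L$. For either ball of radius $R$ we have $\delta_L\le2cR$, since $\mloc(r)=1$ for larger $r$. For the Euclidean ball, take $t=n$ and $a^2=(R^2/n)\wedge(\sigma^2/N_L)$.

For the $\ell_1$ ball, let $r:=\delta_L/2$ and $t:=n\wedge\lceil R^2/r^2\rceil$. The entropy formula recalled in \cite[Section 2.1]{PengN26}, with monotonicity for $r>R$, gives $\log\mloc(r)\lesssim t\log(en/t)$. By Lemma~\ref{lem:star}(i), $\delta_L^2\lesssim\sigma^2t\log(en/t)/N_L$. Also $R^2/t\gtrsim\delta_L^2$. So $a^2=(R/t)^2\wedge(\sigma^2\log(en/t)/N_L)$ works.

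\section{Proof of Upper Bound}\label{app:upper}

\subsection{Proof of Theorem~\ref{thm:upper}}

\paragraph{The clean estimator} This step is the standard peeling argument. Put $\eta:=2(\delta_L\vee\sigma/\sqrt{N_L})$ and $H:=N_L\eta^2/\sigma^2\ge4$. Since $\eta>\delta_L$, we have $\log\mloc(r)\le H$ for all $r\ge\eta$. Let $\mathcal S$ be a maximal $3\eta$-separated subset of $K$; it is locally finite. Let $\hat\mu$ be a point of $\mathcal S$ nearest to the average $\bar X$ of the $N_L$ observations, with ties broken in a fixed order.

Choose $\nu_0\in\mathcal S$ within $3\eta$ of $\mu$. Halving the radius $j$ times covers $K\cap B(\nu_0,2^j\eta)$ by at most $e^{jH}$ balls of radius $\eta$. Each contains at most one point of $\mathcal S$.

Suppose that $\nu\in\mathcal S$ satisfies $\|\nu-\nu_0\|\ge12\eta$ and is at least as close to $\bar X$ as $\nu_0$ is. Then the component of $\bar X-\mu$ along $\nu-\nu_0$ is at least $\|\nu-\nu_0\|/4$. This has probability at most $\exp(-N_L\|\nu-\nu_0\|^2/(32\sigma^2))$. For $j_0\ge5$, summing over dyadic shells gives
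\[
\PP\big(\|\hat\mu-\nu_0\|\ge2^{j_0}\eta\big)\le\sum_{j\ge j_0}e^{(j+1)H-4^jH/32}\le2e^{-4^{j_0}H/64}.
\]
Consequently,
\begin{equation}\label{eq:clean}
\PP(\|\hat\mu-\mu\|>u)\le2\exp\big(-N_Lu^2/(1024\sigma^2)\big),\qquad u\ge35\eta .
\end{equation}
Only sub-Gaussianity of the noise was used.

\paragraph{The list size} We use Johnson's counting argument \cite{Joh62}. Let $S_1,\ldots,S_\ell$ have size $m$, where $\ell=L+1$. Let $e_x$ be the number of these sets that contain the index $x$. By Cauchy--Schwarz,
\[
\sum_{i\ne j}|S_i\cap S_j|=\sum_xe_x(e_x-1)\ge\ell m(\ell\alpha-1).
\]
Some two of the sets therefore share at least $\lceil m(\ell\alpha-1)/L\rceil=N_L$ indices. Hence at most $L$ sets are kept.

\paragraph{The error} Let $E:=\max_{|I|=N_L}\|\hat\mu(\tilde X_I)-\mu\|$, which depends only on the clean data. Let $S^*$ be a set of $m$ uncorrupted indices. Its spread is at most $2E$. Some kept set $S$, possibly $S^*$ itself, has spread at most $2E$ and shares $N_L$ indices with $S^*$. The estimate from these indices is within $E$ of $\mu$ and within $2E$ of the output of $S$. Thus $\dist(\mu,\lst)\le3E$.

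The maximum defining $E$ has $\binom N{N_L}\le\exp(N_Lb_L^2/\sigma^2)$ terms, and $b_L\ge\sigma$. A union bound and \eqref{eq:clean} finish the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:finish}

Integrating the tail in Theorem~\ref{thm:upper} gives $\mathfrak M_L\lesssim\delta_L^2\vee b_L^2$. Since $\sigma^2\log(L+1)\lesssim_Ab_L^2$, the same tail gives $\mathfrak Q_L\lesssim_A\delta_L^2\vee b_L^2$. For any $d>d_L$, a maximal $d$-separated subset of $K$ has at most $L$ points and covers $K$ at radius $d$. So both quantities are also at most $d_L^2$.

Theorem~\ref{thm:lower} and Lemma~\ref{lem:amb} give an error of at least $\rho/2$ with probability at least $1/(2(L+1))$. This proves the lower bound for $\mathfrak Q_L$ and for $\mathfrak M_1$.

If $L\ge2/\alpha$, apply Theorem~\ref{thm:lower} with $L':=2L-1$ and $2A$. A list of size $L$ then fails with probability at least $1/4$. By \eqref{eq:NL}, $N_L\le N_{L'}\le2N_L$. Hence $b_{L'}\asymp b_L$, and monotonicity of $\mloc$ gives $\delta_L/\sqrt2\le\delta_{L'}\le\delta_L$. Thus $\Lambda_{L'}\asymp\Lambda_L$. Lemma~\ref{lem:star}(ii) with $J=2$ gives $d_{L'}\ge d_L/8$. The lower bound for $\mathfrak M_L$ follows. The same argument applies to Proposition~\ref{prop:cube}, with $a/\sqrt2$ in place of $a$. \qed

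\section{Proof of the Sample Complexity Theorem}\label{app:sc}

For (i), \eqref{eq:NL} gives $b_L^2\le\sigma^2\log(2e/\alpha^2)\le3\sigma^2\log(1/\alpha)$. Let $C_1$ be a large constant, and take $C\ge4C_1^2$. The hypothesis implies $N_L(\rho/C_1)^2/\sigma^2>\log\mloc(\rho/C_1)$. Thus $\delta_L\vee b_L\le\rho/C_1$, and Theorem~\ref{thm:upper} applies.

For (ii), rescale so that $\sigma=1$. Put $\ell:=4L$ and $R:=4c\rho$. Let $\Theta\subseteq K$ be a $4\rho$-separated set of $M=e^H$ points in a ball of radius $R$. We construct an additive $(\ell,4\rho)$-ambiguity. By Lemma~\ref{lem:amb}, every estimator then has error at least $2\rho$ with probability at least $3/8>1/3$.

Let $C_0$ be a large absolute constant, and take $C$ large in terms of $C_0$. If $m<C_0\ell^4$, then $4mR^2\le H/2$, because $\log(1/\alpha)\le L$ and $H\ge CD^2L^5$. Lemma~\ref{lem:core} with $h=m$ gives the ambiguity. From now on, $m\ge C_0\ell^4$.

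\paragraph{Step 1: a random design} Let $\pi$ be the prior of Lemma~\ref{lem:prior} with $\tau^2=16R^2/H$, and let $\bar\mu$ be its mean. Draw $\mu_1,\ldots,\mu_\ell$ independently from $\pi$ and put $\theta_i:=\mu_i-\bar\mu$. By \eqref{eq:t2}, the mean of any prior $\varpi$ on $\Theta$ is within $\tau\sqrt{2\KL(\varpi\|\pi)}$ of $\bar\mu$. The Gibbs variational principle then gives the first of the bounds
\begin{equation}\label{eq:subg}
\E e^{\langle y,\theta_i\rangle}\le e^{\tau^2\|y\|^2/2}\quad(y\in\R^n),\qquad\|\theta_i\|\le2R .
\end{equation}

Let $p:=4\alpha$. For $x=1,2,\ldots$ and $i\le\ell$, draw independent Bernoulli$(p)$ variables $I_{xi}$. Set
\[
U_{xi}:=\frac{I_{xi}-p}{1-p},\qquad
Y_x:=\bar\mu+\sum_{i=1}^\ell U_{xi}\theta_i+\xi_x,
\]
where the $\xi_x$ are independent standard Gaussian vectors. Let $Z^{(i)}$ consist of the first $m$ points $Y_x$ with $I_{xi}=1$. Given $\mu_i$, the matrix whose rows are these points minus $\mu_i$ has the law of
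\begin{equation}\label{eq:planted}
U\boldsymbol\theta+\boldsymbol\xi .
\end{equation}
Here $U$ is an $m\times(\ell-1)$ matrix of independent copies of $U_{11}$, the rows of $\boldsymbol\theta$ are $\ell-1$ independent copies of $\theta_1$, and $\boldsymbol\xi$ is standard Gaussian. The three are independent.

The entries of $U$ are centered, bounded by one, and have variance $v_0\in[p,2p]$. Therefore
\[
\E\|U^\top U-mv_0I\|_F^2\le\ell mv_0+\ell^2mv_0^2 .
\]
Since $\ell v_0\ge1$, the event $\mathcal E:=\{\|U\|_{\mathrm{op}}^2\le\Omega\}$ with $\Omega:=16\alpha m\ge2mv_0$ fails with probability at most $2\ell^2/m\le1/2$. By \eqref{eq:ks}, $\E e^{uU_{11}}\le e^{vu^2/2}$ with $v:=6/\log(1/\alpha)$. Since $\Omega=16\alpha^2N$, the assumed upper bound on $N$ gives, for $C$ large,
\begin{equation}\label{eq:small}
\tau^2\Omega\le\tfrac14,\qquad \lambda v\Omega\le\tfrac14,\qquad\text{where }\lambda:=3\tau^2R^2 .
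\end{equation}

\paragraph{Step 2: a bilinear moment bound} Let primes denote independent copies. For a square matrix $S$, put
\[
\phi(S):=\log\E\exp\Big(\sum_{j,j'}S_{jj'}\langle\theta_j,\theta'_{j'}\rangle\Big).
\]
We claim that
\begin{equation}\label{eq:phi}
\phi(S)\le\lambda\|S\|_F^2\qquad\text{whenever }\tau^2\|S\|_{\mathrm{op}}\le\tfrac14 .
\end{equation}
Integrating out the $\theta'_{j'}$ by \eqref{eq:subg} gives
\[
e^{\phi(S)}\le\E\exp\Big(\frac{\tau^2}2\sum_{j,j'}(SS^\top)_{jj'}\langle\theta_j,\theta_{j'}\rangle\Big).
\]
The diagonal terms contribute at most $2\tau^2R^2\|S\|_F^2$ to the exponent.

For the other terms we use the usual decoupling argument \cite[Section 6.1]{Ver18}. Their sum is four times the average, over a uniformly random index set $I$, of the sum over $j\in I$ and $j'\notin I$. For fixed $I$, replacing $\theta_{j'}$ by $\theta'_{j'}$ does not change the law of this sum. All further terms of the full bilinear sum have conditional mean zero given $(\theta_j)_{j\in I}$ and $(\theta'_{j'})_{j'\notin I}$. Two applications of Jensen's inequality give
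\[
\phi(S)\le2\tau^2R^2\|S\|_F^2+\phi(2\tau^2SS^\top).
\]
Under the condition in \eqref{eq:phi}, the map $S\mapsto2\tau^2SS^\top$ at least halves both the operator norm and the Frobenius norm. Iterate, and use the continuity of $\phi$ and $\phi(0)=0$. This gives $\phi(S)\le\frac83\tau^2R^2\|S\|_F^2$, which proves \eqref{eq:phi}.

\paragraph{Step 3: the rival means are hidden} Let $Q$ be the law of \eqref{eq:planted} given $\mathcal E$, and let $G$ be the law of $\boldsymbol\xi$. If $U$ and $U'$ both satisfy $\mathcal E$, then $\|U^\top U'\|_{\mathrm{op}}\le\Omega$. The second moment formula for Gaussian mixtures, \eqref{eq:small} and \eqref{eq:phi} give
\[
\E_G\Big(\frac{dQ}{dG}\Big)^2=\E\big[e^{\phi(U^\top U')}\,\big|\,U,U'\in\mathcal E\big]
\le2\max_{U\in\mathcal E}\E_{U'}e^{\lambda\|U^\top U'\|_F^2}.
\]
In the last expectation $U'$ is unconditioned, so its columns are independent. For one column $u'$, introduce a standard Gaussian vector $\zeta\in\R^{\ell-1}$. Then
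\[
\E e^{\lambda\|U^\top u'\|^2}=\E e^{\sqrt{2\lambda}\langle U\zeta,u'\rangle}
\le\E e^{\lambda v\|U\zeta\|^2}\le(1-2\lambda v\Omega)^{-\ell/2}\le2^{\ell/2}.
\]
Hence $\KL(Q\|G)\le\log(2\cdot2^{\ell^2/2})\le\ell^2$.

\paragraph{Step 4: completing the data} The law of \eqref{eq:planted} is a mixture that gives weight at least $1-2\ell^2/m$ to $Q$. Use Lemma~\ref{lem:couple}(i) on this component and any coupling on the other. This couples $Z^{(i)}$, given $\mu_i$, with $m$ i.i.d.\ points $\tilde X^{(i)}$ from $P_{\mu_i}$. The two have the same size, so the number $F_i$ of points of $\tilde X^{(i)}$ missing from $Z^{(i)}$ satisfies
\[
\E F_i\le2\ell^2+\ell\sqrt m .
\]
For $C_0$ and $C$ large, each of the following events has probability at least $7/8$:
\begin{itemize}
\item $\sum_iF_i\le m$, by Markov's inequality and $m\ge C_0\ell^4$;
\item every $Z^{(i)}$ lies among $Y_1,\ldots,Y_{\lfloor N/2\rfloor}$, since by Chebyshev's inequality this fails for a given $i$ with probability at most $8/m$;
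\item the means are distinct, since $\pi$ has atoms at most $e^{-H/2}$.
\end{itemize}
On their intersection, take $Y_1,\ldots,Y_{\lfloor N/2\rfloor}$, add the at most $m\le N/2$ missing points, and pad to size $N$. The result contains every $\tilde X^{(i)}$, and the means are $4\rho$-separated. This is the required additive ambiguity. \qed

\begin{thebibliography}{99}\small

\bibitem{BBV08} M.-F. Balcan, A. Blum and S. Vempala. A discriminative framework for clustering via similarity functions. \emph{STOC}, 2008.

\bibitem{BK13} D. Berend and A. Kontorovich. On the concentration of the missing mass. \emph{Electron. Commun. Probab.} 18, 2013.

\bibitem{CHLLN23} C. Canonne, S. B. Hopkins, J. Li, A. Liu and S. Narayanan. The full landscape of robust mean testing: sharp separations between oblivious and adaptive contamination. \emph{FOCS}, 2023.

\bibitem{CSV17} M. Charikar, J. Steinhardt and G. Valiant. Learning from untrusted data. \emph{STOC}, 2017.

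\bibitem{CSS24} H. Chen, D. N. Sridharan and D. Steurer. Outlier-robust mean estimation near the breakdown point via sum-of-squares. arXiv:2411.14305, 2024.

\bibitem{CCSW22} Y. Chen, S. Chewi, A. Salim and A. Wibisono. Improved analysis for a proximal algorithm for sampling. \emph{COLT}, 2022.

\bibitem{CCKL25} Z. Chen, S. Compton, D. Kane and J. Li. High-accuracy list-decodable mean estimation. arXiv:2511.17822, 2025.

\bibitem{DKKPP22} I. Diakonikolas, D. M. Kane, S. Karmalkar, A. Pensia and T. Pittas. List-decodable sparse mean estimation via difference-of-pairs filtering. arXiv:2206.05245, 2022.

\bibitem{DKKLT21} I. Diakonikolas, D. M. Kane, D. Kongsgaard, J. Li and K. Tian. List-decodable mean estimation in nearly-PCA time. arXiv:2011.09973, 2020.

\bibitem{DKS18} I. Diakonikolas, D. M. Kane and A. Stewart. List-decodable robust mean estimation and learning mixtures of spherical Gaussians. \emph{STOC}, 2018.

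\bibitem{Ham26} A. Hammami. Minimax robust mean estimation under anisotropic Gaussian noise and star-shaped constraints. arXiv:2612.01712, 2026.

\bibitem{HJMR10} P. Harsha, R. Jain, D. McAllester and J. Radhakrishnan. The communication complexity of correlation. \emph{IEEE Trans. Inform. Theory} 56, 2010.

\bibitem{Joh62} S. M. Johnson. A new upper bound for error-correcting codes. \emph{IRE Trans. Inform. Theory} 8, 1962.

\bibitem{KS98} M. Kearns and L. Saul. Large deviation methods for approximate probabilistic inference. \emph{UAI}, 1998.

\bibitem{LST21} Y. T. Lee, R. Shen and K. Tian. Structured logconcave sampling with a restricted Gaussian oracle. \emph{COLT}, 2021.

\bibitem{LZ88} T. J. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158, 1988.

\bibitem{Mar86} K. Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory} 32, 1986.

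\bibitem{NPSS06} A. Naor, Y. Peres, O. Schramm and S. Sheffield. Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces. \emph{Duke Math. J.} 134, 2006.

\bibitem{Ney23} M. Neykov. On the minimax rate of the Gaussian sequence model under bounded convex constraints. \emph{IEEE Trans. Inform. Theory} 69, 2023.

\bibitem{OV00} F. Otto and C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173, 2000.

\bibitem{PengN26} T. Peng and M. Neykov. Minimax rates for robust Gaussian mean estimation near the breakdown point under constraints. arXiv:2610.36283, 2026.

\bibitem{PN24} A. Prasadan and M. Neykov. Information theoretic limits of robust sub-Gaussian mean estimation under star-shaped constraints. arXiv:2412.03832, 2024.

\bibitem{SCV18} J. Steinhardt, M. Charikar and G. Valiant. Resilience: a criterion for learning in the presence of arbitrary outliers. \emph{ITCS}, 2018.

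\bibitem{Tal96} M. Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6, 1996.

\bibitem{Ver18} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
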